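# Probabilistically strong solutions of the stochastic Euler equations by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gess and Lasarzik proved that the incompressible Euler equations with additive and transport noise have dissipative solutions on the prescribed stochastic basis, obtained by vanishing viscosity. We give a short proof of their theorem. One lemma, based on convex combinations, handles both the Galerkin limit and the inviscid limit. The Reynolds stress is then chosen separately at each $(\omega,t)$. The proof needs no Young measures, tightness or martingale representation, and it works for every filtration.

## 1. Known results and what is new

On a bounded domain in dimension two or three, consider

$$du+\mathcal P\big[(u\cdot\nabla)u-\tfrac\nu2\Delta u\big]dt=\sum_k\big(g_k+\mathcal P(\xi_k\cdot\nabla)u\big)\circ d\beta_k ,\qquad \operatorname{div}u=0 .$$

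Here $\mathcal P$ is the Helmholtz projection. The boundary is impermeable, with Navier friction when $\nu>0$.

Flandoli and Gątarek [FG] constructed martingale solutions of the stochastic Navier–Stokes equations. For the Euler equations, Breit and Moyo [BM] and Hofmanová, Zhu and Zhu [HZZ] constructed dissipative martingale solutions. All these live on a new probability space. Kim's measure-valued solutions [Ki] live on the given space but are not shown to be adapted. Convex integration gives adapted solutions [HZZ], which are not known to be limits of Leray solutions.

Gess and Lasarzik [GL] obtained adapted dissipative Euler solutions on the given basis, for general $L^2$ data, as vanishing-viscosity limits. Theirs is the only proof I know. The contribution here is a simpler one.

| Step | Tools in [GL] | Tool here |
|---|---|---|
| Galerkin limit | Fractional time estimates, Aubin–Lions, compactness of Young measures on path space | Mazur's lemma (Lemma 3) |
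| Inviscid limit | A second limit argument, in a formulation integrated over $(\omega,t)$ | Lemma 3 again |
| Reynolds stress | Hahn–Banach on a space of processes, a duality theorem for that space, two uses of martingale representation | Separation of a point from a compact convex set (Section 5) |

Theorem 1 below contains Theorem 4.3, Theorem 4.5 and Corollary 4.7 of [GL], and the existence of the viscous solutions on which they rest. It also allows an arbitrary filtration and the endpoint moment $p=4$. Sections 3–6 prove it from textbook facts. Section 7, which is not needed for Theorem 1, recovers the Young measures of [GL] and their link with Leray solutions.

**Credit.** Energy-variational solutions and their convexity are due to Lasarzik [La] and Eiter and Lasarzik [EL]. The latter paper contains the deterministic equivalence with dissipative solutions, the scaling of test functions, and automatic weak continuity. The stochastic definitions, the Galerkin scheme and the a priori estimates follow [GL]. A direct passage from a discrete scheme to stochastic energy-variational solutions appears in [LMR] for the harmonic map flow. Convex combinations are a familiar substitute for compactness in probability; see [BSV].

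## 2. Setting and theorem

### Spaces and data

Let $D\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded $C^2$ domain, and let $T,\alpha>0$. Let $H=L^2_\sigma(D)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Put

$$V=H\cap H^1(D),\qquad Y=V\cap H^2(D)\cap C^1(\overline D).$$

The Banach space $Y$ is separable and dense in $H$. Fix a dense sequence $(\varphi_j)$ in $Y$. Define

$$a(v,w)=\int_D(\nabla v)_{\rm sym}:(\nabla w)_{\rm sym}+\alpha\int_{\partial D}v\cdot w,\qquad b(v,\varphi)=\int_D v\otimes v:\nabla\varphi ,$$

$$\kappa(\varphi)=\|(\nabla\varphi)_{{\rm sym},-}\|_{L^\infty}=\max\{-z\otimes z:\nabla\varphi(x)\ :\ x\in\overline D,\ |z|\le1\}.$$

By Korn's inequality we may take $\|v\|_V^2=a(v,v)$. Let $P_N$ be the projection onto the first $N$ eigenfunctions of $a$. These projections are orthogonal in both $H$ and $V$, and converge strongly to the identity in both.

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions and carry a cylindrical $(\mathcal F_t)$-Wiener process $\beta=(\beta_k)$. Let

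$$p\ge4,\qquad q=p/2,\qquad u_0\in L^p(\Omega,\mathcal F_0;H).$$

Let $g_k\in H$ and $\xi_k\in V\cap H^2$; these are $\sigma^1\mathbf e_k$ and $\sigma^2\mathbf e_k$ in [GL]. Write

$$G_kv=\mathcal P(\xi_k\cdot\nabla)v,\qquad L=\tfrac12\sum_kG_k^2,\qquad \sigma_k(u,w)=(g_k,w)-(u,G_kw).$$

As in [GL], assume

$$\sum_k\big(\|g_k\|^2+\|\xi_k\|_{H^2}^2\big)<\infty,\qquad \sum_k(g_k,G_kv)=0\quad(v\in V).\tag{1}$$

We use the following standard facts for $v,w\in V$ and $\varphi\in V\cap H^2$:

$$b(v,v)=0,\quad (G_kv,w)=-(v,G_kw),\quad \|G_kv\|\le C\|\xi_k\|_{H^2}\|v\|_V,\quad \|L\varphi\|\le C\|\varphi\|_{H^2},\tag{2}$$

$$\|v\|_{L^4}^2\le C\|v\|^{1/2}\|v\|_V^{3/2},\qquad \|\varphi\|_V^2\le C\|\varphi\|\,\|\varphi\|_{H^2}.\tag{3}$$

They follow from integration by parts, the Sobolev and interpolation inequalities, and the boundedness of $\mathcal P$ on $H^1$ [Te, Ch. I].

### Solutions

A *test process* is an Itô process $d\varphi=A\,dt+\sum_kB_k\,d\beta_k$ in $H$, with progressive coefficients, such that

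$$\mathbb E\Big[\sup_t\|\varphi\|^2+\int_0^T\Big(\|\varphi\|_Y^2+\|A\|^2+\sum_k\|B_k\|_V^2\Big)dt\Big]<\infty .$$

Elements of $Y$ are constant test processes. For $\nu\ge0$ and a progressive pair $(u,E)$ with values in $H\times\mathbb R$, define the energy and momentum residuals

$$\mathcal E(t)=E(t)+\int_0^t\Big(\nu\|u\|_V^2-\tfrac12\sum_k\|g_k\|^2\Big)ds-\sum_k\int_0^t(u,g_k)\,d\beta_k,$$

$$\begin{aligned}\mathcal M_\varphi(t)=(u(t),\varphi(t))&-\int_0^t\Big(b(u,\varphi)-\nu a(u,\varphi)+(u,L\varphi+A)+\sum_k\sigma_k(u,B_k)\Big)ds\\&-\sum_k\int_0^t\big(\sigma_k(u,\varphi)+(u,B_k)\big)\,d\beta_k .\end{aligned}$$

The viscous terms are omitted when $\nu=0$. Set

$$Z_\varphi(t)=\mathcal E(t)-\mathcal M_\varphi(t)-\int_0^t\kappa(\varphi)\big(2E-\|u\|^2\big)ds .$$

We write $Z^\nu_\varphi[u,E]$, $\mathcal M_\varphi[u]$ and so on when the arguments matter.

**Definition.** An *energy-variational solution* is an adapted pair $(u,E)$ such that:

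- almost surely, $u$ is weakly continuous in $H$, $u(0)=u_0$, $E$ is càdlàg, and $\|u(t)\|^2\le2E(t)$ for all $t$;
- $\sup_tE\in L^2(\Omega)$, and $u\in L^4(\Omega;L^2(0,T;V))$ if $\nu>0$;
- for every test process $\varphi$, the process $Z_\varphi$ is almost surely nonincreasing.

It is *normalised* if $E(0)=\frac12\|u_0\|^2$.

These are Definitions 3.10 and 4.1 of [GL], whose inequality reads $Z_\varphi(t)\le Z_\varphi(s-)$ for $s<t$. We take $E(0-)=E(0)$. The other convention, $E(0-)=\frac12\|u_0\|^2$, gives exactly the normalised solutions.

A *dissipative weak solution* [GL, Definition 4.4] satisfies the first two conditions, has $\mathcal E$ nonincreasing, and has a *Reynolds stress*. This is a weak\* progressive process $\mathfrak R$ of positive semidefinite matrix measures on $\overline D$ such that, almost surely, for all $t$ and all $\varphi\in Y$,

$$\operatorname{tr}\mathfrak R_t(\overline D)\le 2E(t)-\|u(t)\|^2,\qquad \mathcal M_\varphi(t)=(u_0,\varphi)+\int_0^t\langle\mathfrak R_s,\nabla\varphi\rangle\,ds .\tag{4}$$

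**Theorem 1.**

**(a)** For every $\nu>0$ there is a normalised energy-variational solution.

**(b)** For every $\nu\ge0$, every energy-variational solution is a dissipative weak solution.

**(c)** Let $(u_n,E_n)$ be any energy-variational solutions with viscosities $\nu_n\to0$ and $\sup_n\mathbb E\,E_n(0)^q<\infty$. Then a subsequence converges weakly\* in the spaces

$$\begin{aligned}u&\in L^p_{w^*}(\Omega;L^\infty(0,T;H))\cap L^q\big(\Omega;W^{\gamma,q}(0,T;(W^{2,r}\cap V)^*)\big),\\ E&\in L^q_{w^*}(\Omega;L^\infty(0,T)),\end{aligned}\tag{5}$$

for all $0<\gamma<\frac12$ and $d<r<\infty$. Every such limit has a representative that is an energy-variational solution with $\nu=0$. It is normalised if all the $(u_n,E_n)$ are.

Consequently, the stochastic Euler equations have a normalised solution on the given basis which is a vanishing-viscosity limit. It is both energy-variational and dissipative weak, has the regularity (5), and satisfies $\sup_t\operatorname{tr}\mathfrak R_t(\overline D)\in L^q(\Omega)$.

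The bound on $E_n(0)$ in (c) holds for normalised solutions. It also holds for every sequence that converges weakly\* in (5), which is the hypothesis of [GL], by uniform boundedness and right-continuity.

## 3. Two lemmas

**Lemma 2 (energy bound).** Let $(u,E)$ be progressive, with $E$ càdlàg, $\|u\|^2\le2E$ and $\mathcal E$ nonincreasing. Then, with $C$ independent of $\nu$,

$$\mathbb E\Big(\sup_tE+\nu\int_0^T\|u\|_V^2\,dt\Big)^q\le C\big(1+\mathbb E\,E(0)^q\big).$$

*Proof.* Let $I$ be the stochastic integral in $\mathcal E$. Then

$$E(t)+\nu\int_0^t\|u\|_V^2\,ds\le E(0)+C+|I(t)|,\qquad d\langle I\rangle\le CE\,dt .$$

Stop when $|I|$ reaches $m$, and let $I^*\le m$ be the supremum of $|I|$ up to that time. The Burkholder–Davis–Gundy (BDG) inequality gives

$$\|I^*\|_{L^q}^2\le C\big(1+\|E(0)\|_{L^q}+\|I^*\|_{L^q}\big).$$

Hence $\|I^*\|_{L^q}\le C(1+\|E(0)\|_{L^q})$. Let $m\to\infty$. ∎

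Let $\mathbb H_\nu$ be the Hilbert space of progressive pairs with squared norm $\mathbb E\int_0^T(\|u\|^2+\nu\|u\|_V^2+E^2)\,dt$.

**Lemma 3 (closure).** Fix $\nu\ge0$. Let $(u_n,E_n)\rightharpoonup(u,E)$ in $\mathbb H_\nu$, and assume:

1. $E_n$ is càdlàg, $\|u_n\|^2\le2E_n$, the variables $S_n=\sup_tE_n$ are bounded in $L^q(\Omega)$, and $u_n(0)\to u_0$ in $H$ almost surely.
2. For each test process $\varphi$ there are continuous processes $\varepsilon_n$, with $\mathbb E\sup_t|\varepsilon_n|\to0$, such that $Z_\varphi[u_n,E_n]+\varepsilon_n$ is almost surely nonincreasing.

Then $(u,E)$ has a representative that is an energy-variational solution, and $\sup_tE\in L^q(\Omega)$. It is normalised if $E_n(0)\le\frac12\|u_0\|^2$ for all $n$.

*Proof.* **Step 1: average.** Pass to a subsequence with $E_n(0)\rightharpoonup E_0$ and $S_n\rightharpoonup S$ in $L^q(\Omega)$. By Mazur's lemma, some finite convex combination of the tuples $(u_m,E_m,E_m(0),S_m)$, $m\ge n$, lies within $2^{-n}$ of $(u,E,E_0,S)$ in $\mathbb H_\nu\times L^q\times L^q$. A bar denotes averaging with these weights. The weights are deterministic and do not depend on $\varphi$.

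The process $Z_\varphi[u,E]$ is affine in $(u,E)$, except for the time integral of

$$Q(u)=b(u,\varphi)+\kappa(\varphi)\|u\|^2+\nu\|u\|_V^2 .$$

By the definition of $\kappa$, this quadratic form is nonnegative, hence convex. So the integrand in

$$Z_\varphi[\bar u_n,\bar E_n]=\overline{Z_\varphi[u_n,E_n]}-\int_0^\cdot\Big(\overline{Q(u_n)}-Q(\bar u_n)\Big)ds\tag{6}$$

is nonnegative. Thus $Z_\varphi[\bar u_n,\bar E_n]+\bar\varepsilon_n$ is nonincreasing, and $\mathbb E\sup_t|\bar\varepsilon_n|\to0$.

**Step 2: pass to the limit.** Set $(u,E)(0)=(u_0,E_0)$. The errors $2^{-n}$ are summable, so almost surely:

- $\bar S_n\to S$, so the paths $(\bar u_n,\bar E_n)$ are bounded uniformly in $n$ and $t$;
- $(\bar u_n,\bar E_n)(t)\to(u,E)(t)$ in $H\times\mathbb R$ on a set $J=J(\omega)\subset[0,T]$ of full measure containing $0$;
- $\bar u_n\to u$ in $L^2(0,T;V)$ if $\nu>0$.

Hence the Lebesgue integrals in $Z_\varphi[\bar u_n,\bar E_n]$ converge uniformly in $t$. For the viscous terms use the third point, and for the others use dominated convergence.

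The difference between the stochastic integrals for $\bar u_n$ and for $u$ has quadratic variation at most

$$C\int_0^T\|\bar u_n-u\|^2\Big(1+\|\varphi\|_V^2+\sum_k\|B_k\|^2\Big)dt .$$

This tends to zero almost surely, so the stochastic integrals converge uniformly in probability. Along a subsequence, they and $\bar\varepsilon_n$ converge uniformly almost surely. Thus, for each test process $\varphi$, almost surely,

$$\|u\|^2\le2E\le2S\ \text{ on }J,\qquad Z_\varphi[u,E]\text{ is nonincreasing on }J.\tag{7}$$

The set $J$ does not depend on $\varphi$.

**Step 3: choose the representative.** Outside one null set, (7) holds for all the constant fields $m\varphi_j$ with $m\in\mathbb Z$. On $J$, each function $E-m(u,\varphi_j)$ is then a nonincreasing function plus a function continuous on $[0,T]$.

Take $m=0,1$ and recall that $u$ is bounded. It follows that the one-sided limits $E(t\pm)$ and the weak limits $u(t\pm)$ along $J$ exist everywhere. They equal $E(t)$ and $u(t)$ for all but countably many $t\in J$. With $(u,E)(0-)=(u_0,E_0)$, we have

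$$E(t+)-E(t-)\le m\,\big(u(t+)-u(t-),\varphi_j\big)\qquad(0\le t<T,\ m\in\mathbb Z).$$

Letting $m\to\pm\infty$ gives $u(t+)=u(t-)$.

Replace $(u,E)(t)$ by its right limit for $t<T$, and by its left limit at $T$. Then $u$ is weakly continuous with $u(0)=u_0$, and $E$ is càdlàg. By weak lower semicontinuity, $\|u\|^2\le2E\le2S$ everywhere. The new values are weak limits of one-sided time averages of the old ones, so they are adapted by the usual conditions.

The integrals in $Z_\varphi$ have not changed, and $\varphi$ is continuous in $H$. So the new $Z_\varphi$ is the corresponding one-sided limit of the old one along $J$, and is nonincreasing on $[0,T]$. Since $Z_0=\mathcal E$, Lemma 2 gives the required moment of $\|u\|_{L^2(0,T;V)}$ when $\nu>0$. Finally, $\frac12\|u_0\|^2\le E(0)\le E_0$, which proves the last assertion. ∎

## 4. Proof of (a): the Galerkin limit

Fix $\nu>0$. For $u,\psi\in V$, read $(u,L\psi)$ as $-\frac12\sum_k(G_ku,G_k\psi)$. By (2), this agrees with the earlier meaning when $\psi\in H^2$.

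Let $u_N$ solve the following equation in $P_NH$, with $u_N(0)=P_Nu_0$:

$$d(u_N,w)=\big[b(u_N,w)-\nu a(u_N,w)+(u_N,Lw)\big]dt+\sum_k(g_k+G_ku_N,w)\,d\beta_k\qquad(w\in P_NH).$$

Its coefficients are locally Lipschitz. By (1),

$$\tfrac12\sum_k\|P_N(g_k+G_kv)\|^2\le\tfrac12\sum_k\|g_k+G_kv\|^2=\tfrac12\sum_k\|g_k\|^2-(v,Lv).$$

Together with (2), this shows that the generator applied to $\|v\|^2$ is bounded above, so there is no explosion. With $E_N=\frac12\|u_N\|^2$, it also shows by Itô's formula that $\mathcal E[u_N,E_N]$ is nonincreasing. Put

$$K(u)=1+\sup_t\|u\|+\|u\|_{L^2(0,T;V)} .$$

By Lemma 2, $K(u_N)$ is bounded in $L^p(\Omega)$. So hypothesis 1 of Lemma 3 holds, and a subsequence of $(u_N,E_N)$ converges weakly in $\mathbb H_\nu$.

Let $\varphi$ be a test process. By the finite-dimensional product rule, $\mathcal M_{P_N\varphi}[u_N]$ is constant in time. Since $\mathcal M_\psi$ is linear in $\psi$, the process

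$$Z_\varphi[u_N,E_N]+\varepsilon_N=\mathcal E[u_N,E_N]-\mathcal M_{P_N\varphi}[u_N],\qquad \varepsilon_N:=\mathcal M_{\varphi-P_N\varphi}[u_N],$$

is nonincreasing. It remains to estimate $\varepsilon_N$. For an Itô process $\psi$ with coefficients $A,B_k$, put

$$[\psi]=\sup_t\|\psi\|+\|\psi\|_{L^4(0,T;V)}+\Big(\int_0^T\Big(\|A\|^2+\sum_k\|B_k\|_V^2\Big)dt\Big)^{1/2}.$$

By (3) and Hölder's inequality, $\int_0^T|b(u,\psi)|\,dt\le CK(u)^2[\psi]$. The other non-martingale terms of $\mathcal M_\psi[u]$ are at most $CK(u)[\psi]$, and so is the square root of the quadratic variation of its stochastic integral. By BDG and Cauchy–Schwarz,

$$\mathbb E\sup_t|\mathcal M_\psi[u]|\le C\big(\mathbb E\,K(u)^4\big)^{1/2}\big(\mathbb E\,[\psi]^2\big)^{1/2}.\tag{8}$$

By (3), $[\varphi]\in L^2(\Omega)$. Also $[\varphi-P_N\varphi]\le[\varphi]$, and $[\varphi-P_N\varphi]\to0$ almost surely; for the supremum, use that the path of $\varphi$ is compact in $H$. So (8) and dominated convergence give $\mathbb E\sup_t|\varepsilon_N|\to0$. Lemma 3 now proves (a). ∎

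## 5. Proof of (b): the Reynolds stress

The process $\mathcal E=Z_0$ is nonincreasing, so only $\mathfrak R$ has to be found. Put $\theta=2E-\|u\|^2\ge0$.

**Differentiate the momentum residual.** The integral $\Sigma(t)=\sum_k\int_0^t\sigma_k(u,\cdot)\,d\beta_k$ is a continuous martingale in the Hilbert space $V^*$. With this version of the stochastic integral, $\mathcal M_\varphi(t)$ is pathwise linear and continuous in $\varphi\in Y$.

For $\varphi\in Y$ and $m\in\mathbb N$, the process

$$Z_{m\varphi}=\mathcal E-m\Big(\mathcal M_\varphi+\kappa(\varphi)\int_0^\cdot\theta\,ds\Big)$$

is nonincreasing. Divide by $m$ and let $m\to\infty$. Since $Y$ is separable, outside one null set we obtain

$$\mathcal M_\varphi(t)-\mathcal M_\varphi(s)\ge-\kappa(\varphi)\int_s^t\theta\,d\tau\qquad(s<t,\ \varphi\in Y).$$

Applied to $\pm\varphi$, this shows that $\mathcal M_\varphi$ has Lipschitz paths. The progressive process

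$$y_j(t)=\limsup_{n\to\infty}\,n\big(\mathcal M_{\varphi_j}(t)-\mathcal M_{\varphi_j}((t-\tfrac1n)^+)\big)$$

is therefore almost everywhere the derivative of $\mathcal M_{\varphi_j}$. For almost every $(\omega,t)$, and all finitely supported real sequences $c$,

$$\sum_jc_jy_j\ge-\theta\,\kappa\Big(\sum_jc_j\varphi_j\Big).\tag{9}$$

**Solve at each $(\omega,t)$.** Let $\mathcal R$ be the set of positive semidefinite matrix measures $R$ on $\overline D$ with $\operatorname{tr}R(\overline D)\le1$. It is convex, and compact and metrisable in the weak\* topology. The map

$$\Lambda:\mathcal R\to\mathbb R^{\mathbb N},\qquad \Lambda R=\big(\langle R,\nabla\varphi_j\rangle\big)_j,$$

is affine and continuous, so $\theta\Lambda\mathcal R$ is compact and convex.

By the definition of $\kappa$, the right side of (9) equals $c\cdot\theta\Lambda R$ for some $R=z\otimes z\,\delta_x\in\mathcal R$. Every continuous linear functional on $\mathbb R^{\mathbb N}$ is given by a finitely supported $c$. So (9) says that no such functional strictly separates $y=(y_j)$ from $\theta\Lambda\mathcal R$. Hence $y\in\theta\Lambda\mathcal R$ almost everywhere.

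**Choose measurably.** The map $\Lambda$ has a Borel right inverse $\Gamma:\Lambda\mathcal R\to\mathcal R$, by the following classical argument [FM]. Take a continuous surjection $h$ from the Cantor set onto $\mathcal R$, and put

$$\Gamma(\eta)=h\big(\min\{s:\Lambda h(s)=\eta\}\big).$$

By compactness, the minimum exists and is lower semicontinuous in $\eta$. So $\Gamma$ is Borel.

Set $\mathfrak R=\theta\,\Gamma(y/\theta)$ where $\theta>0$ and $y/\theta\in\Lambda\mathcal R$, and $\mathfrak R=0$ elsewhere. This is a Borel function of $(y,\theta)$, so it is progressive. It satisfies $\operatorname{tr}\mathfrak R(\overline D)\le\theta$, and $\langle\mathfrak R,\nabla\varphi_j\rangle=y_j$ almost everywhere. Integrating in time gives (4) for each $\varphi_j$, and by density for all $\varphi\in Y$. ∎

## 6. Proof of (c): the inviscid limit

By Lemma 2, hypothesis 1 of Lemma 3 holds, and a subsequence converges weakly in $\mathbb H_0$. Completing the square in $a(u_n,u_n-\varphi)$ gives

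$$Z^0_\varphi[u_n,E_n]-\frac{\nu_n}4\int_0^\cdot\|\varphi\|_V^2\,ds=Z^{\nu_n}_\varphi[u_n,E_n]-\nu_n\int_0^\cdot\big\|u_n-\tfrac12\varphi\big\|_V^2\,ds .$$

The right side is nonincreasing. So hypothesis 2 holds with $\nu=0$ and $\varepsilon_n=-\frac{\nu_n}4\int_0^\cdot\|\varphi\|_V^2\,ds$. By Lemma 3, every weak limit point in $\mathbb H_0$ is an energy-variational Euler solution. It is normalised if the $(u_n,E_n)$ are.

It remains to check the topologies in (5). By (4),

$$\|u_n(t)-u_n(s)\|_{Y^*}\le C\Big(|t-s|\big(1+\sup E_n\big)+|t-s|^{1/2}\nu_n\|u_n\|_{L^2(0,T;V)}+\|\Sigma_n(t)-\Sigma_n(s)\|_{V^*}\Big).$$

Lemma 2 and BDG then give, uniformly in $n$,

$$\mathbb E\|u_n(t)-u_n(s)\|_{Y^*}^q\le C|t-s|^{q/2}.\tag{10}$$

For $\gamma<\frac12$, the right side is integrable against $|t-s|^{-1-\gamma q}\,ds\,dt$. For $r>d$, the space $W^{2,r}\cap V$ embeds in $Y$. Hence the sequence is bounded in all the spaces (5).

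For such bounded sequences, weak\* convergence in (5) is equivalent to weak convergence in $\mathbb H_0$. Indeed, square-integrable processes are dense in the preduals of the two $L^\infty$ spaces, and the fractional space is reflexive. This proves (c) and completes the proof of Theorem 1. ∎

## 7. Complement: Leray solutions and Young measures

In [GL, Theorem 3.9], the viscous solutions are barycentres of adapted Young measures whose mean is the law of a Leray martingale solution. Averaging gives this description too.

Call a process $X$ *essentially nonincreasing* if, almost surely, $X(t)\le X(s)$ for almost all $s<t$, and $X(t)\le X(0)$ for almost all $t$. Fix $\nu>0$. A *Leray martingale solution* is an adapted, weakly continuous process $\tilde v$ on some stochastic basis with noise $\tilde\beta$, such that:

- $\tilde v(0)$ has the law of $u_0$, and $K(\tilde v)\in L^p$;
- $\mathcal M_w[\tilde v]$ is constant in time for each $w\in V$;
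- $\mathcal E[\tilde v,\frac12\|\tilde v\|^2]$ is essentially nonincreasing.

Such solutions come from the classical compactness method of [FG]. The proof in [GL] invokes that method as standard, and I do not reprove it. The next proposition supplies the rest of their Theorem 3.9, starting from any Leray solution. The conditioning device goes back to Yamada and Watanabe; see [Ku].

**Proposition 4.** Let $\mu_\omega$ be the regular conditional law of $\tilde v$ on $\mathcal X=C([0,T];V^*)$ given $(\tilde v(0),\tilde\beta)=(u_0(\omega),\beta(\omega))$. Write $\overline X(\omega)=\int X(\omega,v)\,\mu_\omega(dv)$, and set

$$u=\overline v,\qquad U=\overline{v\otimes v},\qquad E=\tfrac12\overline{\|v\|^2}.$$

Then:

1. $\mathbb E\mu$ is the law of $\tilde v$, and the restriction of $\mu$ to paths on $[0,t]$ is $\mathcal F_t$-measurable.
2. For every test process, $\mathcal M_\varphi[u]$ is constant once $u\otimes u$ is replaced by $U$. Also, $\mathcal E[u,E]$ is essentially nonincreasing.
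3. $(u,E)$ has a representative that is a normalised energy-variational solution.

Thus the viscous solutions in Theorem 1(c) may be taken to be conditional means of arbitrary Leray solutions.

*Proof.* The first claim in 1 holds because $(\tilde v(0),\tilde\beta)$ and $(u_0,\beta)$ have the same law. The increments of $\tilde\beta$ after time $t$ are independent of $(\tilde v,\tilde\beta)|_{[0,t]}$. They can therefore be dropped when conditioning $\tilde v|_{[0,t]}$, which gives the second claim.

Equip $\Omega\times\mathcal X$ with the measure $\mathbb P(d\omega)\mu_\omega(dv)$ and the augmented filtration generated by $\mathcal F_t$ and $v|_{[0,t]}$. By 1, the bar maps adapted processes to adapted processes, and $\beta$ is still a Wiener process for this filtration.

The triple $(u_0,\beta,v)$ has the law of $(\tilde v(0),\tilde\beta,\tilde v)$. The stochastic integrals in the definition of a Leray solution have continuous integrands, so they are limits in probability of Riemann sums. Hence $v$ is a Leray solution driven by $\beta$, with $v(0)=u_0$. For a test process $\varphi$, the product rule shows that $\mathcal M_{P_N\varphi}[v]$ is constant. By (8), so is $\mathcal M_\varphi[v]$.

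Now average. By dominated convergence, $u$ is weakly continuous. The processes $U$ and $E$ are progressive, being limits of the continuous adapted processes obtained by replacing $v$ with $P_Nv$.

The bar commutes with Itô integrals. This is clear for simple integrands, because $\beta$ does not depend on $v$. It extends to progressive integrands in $L^1(\Omega\times\mathcal X;L^2(0,T;\ell^2))$ by density and BDG. Averaging $\mathcal M_\varphi[v]$ therefore gives the first claim in 2.

The process $Z_\varphi[v,\frac12\|v\|^2]$ is essentially nonincreasing. Identity (6) holds for the present average, so $Z_\varphi[u,E]$ is essentially nonincreasing too. The case $\varphi=0$ completes 2.

Since $Z_\varphi[u,E]-E$ is continuous, (7) holds with $S=\frac12\overline{\sup_t\|v\|^2}$ and with $J$ consisting of $0$ and the Lebesgue points of $E$. Step 3 of Lemma 3 now gives 3. ∎

The remaining regularity statements of [GL, Theorem 3.9] follow directly. By interpolation, $CK(v)$ bounds $v$ in $L^{8/3}(0,T;L^4)$ and in $L^{2(d+2)/d}(D\times(0,T))$. Since $|b(v,\varphi)|\le C\|v\|\,\|v\|_V\|\varphi\|_{H^2}$, estimate (10) holds for $v$ with $V\cap H^2$ in place of $Y$, with a constant depending on $\nu$. Jensen's inequality passes the corresponding bounds to $u$ and $U$.

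## References

- **[BM]** D. Breit, T. C. Moyo, *Dissipative solutions to the stochastic Euler equations*, J. Math. Fluid Mech. 23 (2021).
- **[BSV]** M. Beiglböck, W. Schachermayer, B. Veliyev, *A short proof of the Doob–Meyer theorem*, Stochastic Process. Appl. 122 (2012).
- **[EL]** T. Eiter, R. Lasarzik, *Existence of energy-variational solutions to hyperbolic conservation laws*, arXiv:2211.12307.
- **[FG]** F. Flandoli, D. Gątarek, *Martingale and stationary solutions for stochastic Navier–Stokes equations*, Probab. Theory Related Fields 102 (1995).
- **[FM]** H. Federer, A. P. Morse, *Some properties of measurable functions*, Bull. Amer. Math. Soc. 49 (1943).
- **[GL]** B. Gess, R. Lasarzik, *Probabilistically strong solutions to stochastic Euler equations*, arXiv:2601.22073.
- **[HZZ]** M. Hofmanová, R. Zhu, X. Zhu, *On ill- and well-posedness of dissipative martingale solutions to stochastic 3D Euler equations*, Comm. Pure Appl. Math. 75 (2022).
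- **[Ki]** J. U. Kim, *Measure valued solutions to the stochastic Euler equations in $\mathbb R^d$*, Stoch. PDE Anal. Comput. 3 (2015).
- **[Ku]** T. G. Kurtz, *Weak and strong solutions of general stochastic models*, arXiv:1305.6747.
- **[La]** R. Lasarzik, *On the existence of weak solutions in the context of multidimensional incompressible fluid dynamics*, arXiv:2104.09901.
- **[LMR]** R. Lasarzik, S. Metzger, M. E. V. Reiter, *Numerical approximation of probabilistically strong solutions to the stochastic harmonic map heat flow*, arXiv:2610.32588.
- **[Te]** R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
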